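# A short proof of the Kalle–Kong–Langeveld–Li theorems on the β-transformation with a hole at 0

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of all four main theorems of Kalle, Kong, Langeveld and Li on the map $x\mapsto\beta x \bmod 1$ with a hole $(0,t)$. The combinatorics of Lyndon and Farey words is replaced by one operation: translating a finite orbit until it closes up. We also prove the needed cases of the theorems of Raith and Schmeling, which the original proof quotes. The argument works for every $\beta>1$.

## 1. Introduction

Let $\beta>1$, and let $Tx=\beta x\bmod 1$ on $[0,1)$. For $t\in[0,1)$ put
$$K(t)=\{x: T^nx\notin(0,t)\ \ \forall n\ge0\},\qquad \eta(t)=\dim_H K(t).$$
The two bifurcation sets and the critical value are
$$E=\{t: K(t')\ne K(t)\ \ \forall t'>t\},\qquad E^+=\{t: T^nt\ge t\ \ \forall n\ge 0\},\qquad \tau=\sup\{t:\eta(t)>0\}.$$
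Throughout, $c=1-1/\beta$.

**Theorem.**

**A.** *The sets $E$ and $E^+$ are Lebesgue null and have Hausdorff dimension $1$ in every interval $[0,\delta]$, $\delta>0$. The function $\eta$ is non-increasing, continuous, and locally constant almost everywhere. Moreover $\eta(0)=1$ and $\eta(c)=0$. In particular $\eta(1/\beta)=0$ when $\beta\le2$.*

**B.** *For almost every $\beta$, both $E$ and $E^+$ contain infinitely many isolated points and infinitely many accumulation points in every $[0,\delta]$, so their closures are not Cantor sets. The set of $\beta\in(1,2)$ for which $\overline{E^+}\cap[0,\delta]$ is a Cantor set for some $\delta>0$ has Hausdorff dimension $1$.*

**C.** *The set of $\beta$ for which $\overline{E^+}$ is a Cantor set has Hausdorff dimension $0$.*

**D.** *We have $\tau\le c$, with equality if and only if $\overline{E^+}$ is a Cantor set.*

By part A, $\eta(t)>0$ exactly when $t<\tau$.

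### Previous work

The case $\beta=2$ is due to Urbański [U] and Nilsson [N]. For $1<\beta<2$, parts A–D are the four main theorems of Kalle, Kong, Langeveld and Li [KKLL]. Their proof builds nested parameter intervals indexed by Lyndon words and singles out those indexed by Farey words. It then analyses the corresponding subshifts by induction on standard factorisations. It also imports three substantial results:

- Raith's dimension formula and continuity theorem [R];
- Schmeling's theorem on the bases for which the orbit of $1$ stays away from $0$ [S];
- the structure and dimension of a bifurcation set of the doubling map, due to Carminati, Isola and Tiozzo [CIT].

Allaart and Kong [AK1] later computed $\tau$ for every $\beta\in(1,2]$. In [AK2] they extended the theory to all $\beta>1$ and simplified some of the proofs, using extended Farey words. Sun, Li and Ding [SLD] extended the devil's staircase to Lorenz maps, again taking continuity from [R]. Kuang, Li and Xiao [KLX], following Carminati and Tiozzo [CT], gave a formula and a Hölder estimate for $\eta$ under a condition on the orbit of $1$.

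### What is new

The contribution is the proof. It uses no Lyndon words, Farey words or associated parameter intervals, and it uses none of the three imported results.

- Isolated points are handled by a closing argument (§3).
- Part D is reduced to the question of whether the sets of points that first enter $[0,c)$ at a given time are intervals (§4).
- Continuity of $\eta$ follows from one covering argument, one telescoping identity and Harnack's inequality (§5).
- Part C follows from the monotonicity of one integer-valued function of $\beta$ (§6).

Beyond elementary analysis, we use only the Lebesgue density theorem, Harnack's inequality in a disc, and textbook facts about Hausdorff dimension. Borrowed ideas are credited where they occur, and are proved here. We do not reprove the finer results of [KKLL, AK1, AK2] on the value of $\tau$ when $\tau<c$, which are not part of the four theorems.

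## 2. Preliminaries

For $x\in(0,1]$, let $Ux$ be the representative of $\beta x \bmod 1$ in $(0,1]$. The *orbit of $1$* is the sequence
$$u_n=U^n1\in(0,1],\qquad n\ge0 .$$

**Sliding.** A sequence $x_0,\dots,x_n$ with $x_{j+1}\equiv\beta x_j\pmod 1$ is a $T$-orbit if it lies in $[0,1)$, and a $U$-orbit if it lies in $(0,1]$. Replacing each $x_j$ by $x_j+\beta^j\delta$, or each by $x_j-\beta^j\delta$, preserves these congruences. We call this *sliding up*, or *down*, by $\delta$. In particular, for fixed $x$ and $n$ and all small $\delta>0$,
$$T^n(x+\delta)=T^nx+\beta^n\delta\quad(0\le x<1),\qquad T^n(x-\delta)=U^nx-\beta^n\delta\quad(0<x\le1).\tag{1}$$
If $T^nx\neq0$, then $U^nx=T^nx$ and $T^n$ is continuous at $x$.

**Digits.** The $j$th digit of $x$ is $d_j(x)=\lfloor\beta T^{j-1}x\rfloor$. If $x<y$ share their first $j-1$ digits, then $\beta^j(y-x)=d_j(y)-d_j(x)+T^jy-T^jx$. Hence
$$y-x<\beta^{-j}\ \text{ if } d_j(x)=d_j(y),\qquad y-x>\beta^{-j}\,T^jy\ \text{ otherwise.}\tag{2}$$

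Put $K^+(t)=\{x:T^nx\ge t\ \forall n\ge0\}$, and let $Z$ be the countable set of points whose orbit hits $0$. Then $K^+(t)\subset K(t)\subset K^+(t)\cup Z$, so $\eta(t)=\dim_HK^+(t)$. The description of $E$ below is as in [U, KKLL].

**Lemma 1.** *We have $E=\{t:t\in K(t)\}\supset E^+$. The set $E$ is null and closed in $[0,1)$, and $K(\cdot)$ is locally constant outside $E$.*

*Proof.* Clearly $0\in E$. If $0<t\in K(t)$, then $t\notin K(t')$ for all $t'>t$, so $t\in E$. If $t\notin K(t)$, then $T^nt\in(0,t)$ for some $n$. By continuity there are $a<t<b$ with $T^n[a,b)\subset(0,a)$. Then $K(a)=K(b)$, so $K(\cdot)$ is constant on $[a,b]$ and $(a,b)$ misses $E$.

It follows that $E\subset Z\cup\bigcup_{k\ge2}K^+(1/k)$, so it remains to show that $K^+(t)$ is null for $t>0$. Let $x\in K^+(t)$, and let $y$ be the supremum of the points of $K^+(t)$ that share their first $n$ digits with $x$. By (2), we have $x\le y\le x+\beta^{-n}$, and $(y,y+t\beta^{-n})$ misses $K^+(t)$. As $n$ is arbitrary, $x$ is not a density point of $K^+(t)$. ∎

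Consequently, $\overline{E^+}$ is a Cantor set if and only if $E^+$ has no isolated point.

## 3. Isolated points

**Lemma 2 (closing).** *Let $r\in(0,1]$ and $n\ge1$. If $U^jr>r$ for $1\le j\le n$, then $E^+$ meets $[r-\beta^{-n},r)$.*

*Proof.* Slide $r,Ur,\dots,U^nr$ down by
$$\delta=\min_{1\le j\le n}\frac{U^jr-r}{\beta^j-1}>0 .$$
Since $Ur\le\beta r$, we have $\delta\le r$. The new terms $x_j=U^jr-\beta^j\delta$ satisfy $0\le x_0\le x_j<1$, and $x_j=x_0$ for some $j\ge1$. So $x_0=r-\delta$ is the least point of a periodic $T$-orbit, and therefore lies in $E^+$. Finally, $x_n\ge0$ gives $\delta\le\beta^{-n}$. ∎

**Lemma 3.** *If $t$ is an isolated point of $E^+$, then $t$ is periodic and $u_m\le t$ for some $m$. In particular, $0$ is not isolated in $E^+$.*

*Proof.* If $t\in E^+$ is not periodic, then $U^jt=T^jt>t>0$ for all $j\ge1$. By Lemma 2, $t$ is not isolated.

Now suppose that $t\in E^+$ is periodic and that $u_i>t$ for all $i$. Let $q$ be the largest point of the orbit of $t$, and fix $m$ with $\beta^{-m}<1-q$. Take a large $k$ with $T^kt=q$, and slide $t,\dots,T^kt$ up by $\beta^{-k}(1-q)$. This gives a $U$-orbit from
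$$r=t+\beta^{-k}(1-q)$$
to $1$, whose terms after the first all exceed $r$. It continues with $u_1,\dots,u_m$, which also exceed $r$ when $k$ is large. By Lemma 2, $E^+$ meets $[r-\beta^{-k-m},r)\subset(t,r)$. Letting $k\to\infty$ shows that $t$ is not isolated. ∎

**Lemma 4.** *Suppose $u_m\le b\le c$ for some $m$. Then $K^+(b)$ has a largest element $q$. This point is periodic, and the least point of its orbit is an isolated point of $E^+$.*

*Proof.* By (1) there is $a<1$ with $T^m<b$ on $(a,1)$. So in an orbit segment contained in $[b,1)$, all but the last $m$ terms lie in $[b,a]$. There are arbitrarily long such segments, because $T$ maps $[c,1)$ onto $[0,1)$. Hence the sets
$$Y_n=\{x: x,Tx,\dots,T^nx\in[b,a]\}$$
are nonempty and decrease to $K^+(b)$. They are compact, since $Y_{n+1}=[b,a]\cap\beta^{-1}(Y_n+\mathbb Z)$. So $q=\max K^+(b)$ exists.

Suppose $q$ is not periodic. Then $T^jq<q$ for all $j\ge1$. Slide $q,\dots,T^nq$ up by
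$$\delta=\min_{1\le j\le n}\frac{q-T^jq}{\beta^j-1}>0,$$
with $n$ so large that $q+\delta<1$. The new terms lie in $[b,q+\delta]$, and one of the later terms equals the first. So $q+\delta\in K^+(b)$, a contradiction.

Let $p$ be the period of $q$, let $t\in E^+$ be the least point of its orbit, and write $q=T^kt$. For small $\delta>0$, (1) gives
$$T^p(t-\delta)=t-\beta^p\delta<t-\delta,\qquad T^k(t+\delta)>q .$$
By the maximality of $q$, the orbit of $t+\delta$ falls below $b\le t$. So neither $t-\delta$ nor $t+\delta$ lies in $E^+$. ∎

These lemmas give the following dichotomy from [KKLL].

**Proposition 5.** *If $\inf u_n>0$, then $\overline{E^+}\cap[0,\delta]$ is a Cantor set for some $\delta>0$. If $\inf u_n=0$, then both $E^+$ and $E$ have isolated points in every interval $(0,\varepsilon)$.*

*Proof.* In the first case, choose $\delta\in(0,\inf u_n)\setminus E$ and apply Lemmas 1 and 3.

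Suppose $\inf u_n=0$. Choose $j$ with $u_j<\varepsilon$, and then $a\in(0,1)$ with $T^j<\varepsilon$ on $(a,1)$. Let $n$ be least with $u_n\le\beta^n(1-a)$. Sliding $u_0,\dots,u_n$ down by the amounts $\delta\in(0,\beta^{-n}u_n)$ shows that $T^n(a,1)\supset(0,u_n)$.

As $0$ is not isolated in $E^+$, some $x\in(a,1)$ has $T^nx\in E^+\setminus\{0\}$. Then $x\in K^+(b)$ for some $b\in(0,c]$. Lemma 4 applies to this $b$, and $q\ge x>a$. It gives an isolated point of $E^+$ in $[b,T^jq]\subset(0,\varepsilon)$.

For $E$ we argue as in [KKLL]. Let $k\ge1$ and $t=\beta^{-k}\in E$, and choose $m$ with $u_m<t$. For small $\delta>0$, (1) gives
$$T^k(t+\delta)=\beta^k\delta\in(0,t),\qquad T^{k+m}(t-\delta)=u_m-\beta^{k+m}\delta\in(0,t-\delta).$$
So each $\beta^{-k}$ is isolated in $E$. ∎

## 4. The critical value: proof of D

Part D follows from the next proposition, which concerns the condition
$$u_n>c\quad\text{for all } n\ge0.\tag{$*$}$$

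**Proposition 6.** *We always have $\eta(c)=0$. If $(*)$ fails, then $\tau<c$ and $E^+$ has an isolated point. If $(*)$ holds, then $\tau=c$ and $E^+$ has no isolated point.*

The map $S$ below is a contracted rotation, and following the images of its gap is a standard device; see [LN]. The link between conditions like $(*)$ and Sturmian words is due to Chi and Kwon [CK], but we do not need it.

*Proof.* The map $T:[c,1)\to[0,1)$ is a bijection. Its inverse $S$ is affine with slope $1/\beta$ on each of $[0,u_1)$ and $[u_1,1)$. So $S$ splits at most one member of any family of disjoint intervals. Hence $S^n[0,1)$ consists of at most $n+1$ intervals of length at most $\beta^{-n}$. It contains $K^+(c)$, so $\eta(c)=0$.

**Suppose $(*)$ fails**, say $u_m\le c$. Lemma 4 with $b=c$ gives an isolated point of $E^+$. Since $m\ge1$ and $Uc=u_1$, we have $U^mc=u_m\le c$. By (1) there is $\varepsilon\in(0,c)$ such that
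$$T^m(c-\delta)\le c-\beta^m\delta\qquad(0<\delta\le\varepsilon).$$
So every point of $[c-\varepsilon,c)$ eventually falls below $c-\varepsilon$. Thus $K^+(c-\varepsilon)=K^+(c)$, and $\tau\le c-\varepsilon$.

**Suppose $(*)$ holds.** For $j\ge0$, let $G_j=S^j[0,c)$. This is the set of points that first visit $[0,c)$ at time $j$.

We claim that $S^j$ is affine on $[0,c)$, so that $G_j$ is an interval $[a_j,b_j)$, and that $b_j<1$. Suppose $S^j$ is affine on $[0,c)$, as it is for $j=0$. By (1), $U^j$ maps $(a_j,b_j]$ onto $(0,c]$. By $(*)$, the interval $(a_j,b_j]$ therefore contains neither $1$ nor $u_1$. So $b_j<1$ and $S$ is affine on $G_j$. The claim follows by induction.

*There is no isolated point.* By Lemma 3 and $(*)$, an isolated point $t$ of $E^+$ would be periodic with $t>c$. Let $p$ be its period and $q$ the largest point of its orbit.

- Slide $q,\dots,T^pq$ up by $\beta^{-p}(1-q)$. The last term becomes $1\equiv0$, and the others stay in $(c,1)$. So $G_p$ contains a point above $q\ge t$.
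- Slide $t,\dots,T^pt$ down by slightly more than $\beta^{-p}(t-c)$. The last term enters $[0,c)$, and the others stay in $(c,1)$. So $G_p$ contains a point below $t$.

Since $G_p$ is an interval, it contains $t$. This is absurd, as the orbit of $t$ never visits $[0,c)$.

*We have $\tau=c$.* Fix $0<t<c$. The intervals $G_j$ are disjoint, and their lengths $c\beta^{-j}$ sum to $1$, so their union is dense. Each has $b_j<1$, so infinitely many of them have closure in $(t+1/\beta,1)$. Choose two of these, $G_i$ and $G_j$, with disjoint closures.

For $k\in\{i,j\}$, the map $\phi_k(y)=S^ky-1/\beta$ extends to a contracting similarity from $[0,c]$ into $(t,c)$. The two images are disjoint, so the self-similar set $\Lambda=\phi_i(\Lambda)\cup\phi_j(\Lambda)$ has positive dimension. For $y\in\Lambda$, the orbit of $\phi_k(y)$ begins
$$\phi_k(y),\ S^{k-1}y,\ \dots,\ Sy,\ y,$$
and all these points exceed $t$. Hence $\Lambda\subset K^+(t)$ and $\eta(t)>0$. ∎

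## 5. The dimension function: proof of A

Instead of deleting a point that falls into the hole, we move it to $t$. For $t\in[0,1)$ and $x\in[t,1)$, define
$$g_t(x)=\max(Tx,t),\qquad e_n(x)=\lfloor\beta g_t^{\,n-1}(x)\rfloor .$$
Let $\ell_n(t)$ be the number of distinct words $e_1(x)\dots e_n(x)$, with $\ell_0(t)=1$. Since $g_t=T$ on $K^+(t)$, (2) shows that $K^+(t)$ is covered by $\ell_n(t)$ sets of diameter at most $\beta^{-n}$. So
$$\ell_n(t)=O(\beta^{sn})\quad\Longrightarrow\quad\eta(t)\le s.\tag{3}$$
For the converse we adapt a covering argument of Furstenberg [F].

**Lemma 7.** *If $t>0$ and $s>\eta(t)$, then there is $t_0<t$ such that $\ell_n(t')=O(\beta^{sn})$ for each $t'\in[t_0,t]$.*

*Proof.* The set $K^+(t)\cup Z\cup\{1\}$ has dimension less than $s$. Cover it by open intervals $I_i$ of lengths $\frac t2\beta^{-n_i}$, where the $n_i$ are positive integers and $\sum_i\beta^{-sn_i}\le\frac12$.

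Every other point $x\in[0,1]$ has $T^jx<t$ for some $j$, with $T^j$ continuous at $x$. By compactness of $[0,1]$, we can keep finitely many $I_i$ and choose $N\ge\max n_i$ and $t_0\in[t/2,t)$ so that every point outside these $I_i$ falls below $t_0$ within $N$ steps.

Fix $t'\in[t_0,t]$. The points of $[t',1)$ that fall below $t'$ within $N$ steps satisfy $g_{t'}^{\,j}(x)=t'$ for some $j\le N$. So they produce only a finite number $C$ of infinite sequences $(e_n(x))$.

Each remaining point lies in some $I_i$, and its orbits under $T$ and $g_{t'}$ agree up to time $N$. By (2), two such points in the same $I_i$ share their first $n_i$ digits. Therefore
$$\ell_n(t')\le C+\sum_i\ell_{n-n_i}(t')\qquad(n\ge N).$$
Since $\sum_i\beta^{-sn_i}\le\frac12$, induction gives $\ell_n(t')\le C'\beta^{sn}$ for a sufficiently large $C'\ge2C$. ∎

To pass to limits from the right, we need a constant that is uniform in $t'$. It comes from the following case of the Milnor–Thurston kneading identity [MT]. For versions for Lorenz maps see [GH], and for uses of such identities to prove continuity see [MT, C+, CT].

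**Lemma 8.** *Let $L_t(z)=\sum_{n\ge0}\ell_n(t)z^n$ and $\kappa_n=e_n(1^-)-e_n(t)$. Then $|\kappa_n|<\beta$ and, as formal power series,*
$$(1-z)\,L_t(z)\,\Big(1-\sum_{n\ge1}\kappa_nz^n\Big)=1.$$

*Proof.* The bound holds because $0\le e_n<\beta$. Write $g=g_t$. By induction on $n$, the points with a given word $e_1\dots e_n$ form an interval $[a,b)$ on which $g^n$ is continuous and non-decreasing. So exactly $\nu_j=\ell_j(t)-\ell_{j-1}(t)$ new cut points appear in $(t,1)$ at level $j\ge1$.

Let $p$ be one of them. As $x\uparrow p$, the number $\beta g^{j-1}(x)$ tends to the integer $\beta g^{j-1}(p)$ from strictly below. Thus $g^j(x)\to1$, while $g^j(p)=t$. So the jump of $e_n$ at $p$ is $0$ for $n<j$, is $1$ for $n=j$, and is $-\kappa_{n-j}$ for $n>j$.

Summing all the jumps of the step function $e_n$ gives
$$\kappa_n=\nu_n-\sum_{j=1}^{n-1}\nu_j\kappa_{n-j}.$$
This is the stated identity, because $(1-z)L_t(z)=1+\sum_{j\ge1}\nu_jz^j$. ∎

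*Proof of A.* Clearly $\eta$ is non-increasing and $\eta(0)=1$. By Lemma 7 and (3), for $t>0$ and $s>\eta(t)$ there is $t_0<t$ with $\eta(t_0)\le s$. So $\eta$ is left-continuous.

For right-continuity at $t\ge0$, fix $s>\sigma>\lim_{t'\downarrow t}\eta(t')$. Put
$$r=\beta^{-s},\qquad R=\beta^{-\sigma},\qquad M=\frac{2\beta}{1-R}.$$
Let $t'>t$. By Lemma 7, $L_{t'}$ is holomorphic in $|z|<R$. By Lemma 8, $|L_{t'}|\ge1/M$ there. So $\log(M|L_{t'}|)$ is a non-negative harmonic function with value $\log M$ at $0$. Harnack's inequality gives
$$\log\big(ML_{t'}(r)\big)\le\frac{R+r}{R-r}\,\log M .$$
Hence $\ell_n(t')\le C\beta^{sn}$, with $C$ independent of both $n$ and $t'>t$.

By (1) and induction on $j$, the point $g_{t+\delta}^{\,j}(x+\delta)$ tends to $g_t^{\,j}(x)$ from the right as $\delta\downarrow0$. So each word of length $n$ that occurs for $t$ also occurs for $t+\delta$ when $\delta$ is small. Thus $\ell_n(t)\le C\beta^{sn}$, and $\eta(t)\le s$ by (3). This proves that $\eta$ is continuous.

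Finally, as observed in [KKLL], the definitions give
$$\beta^{-k}K^+(\beta^{-k})\subset E^+\cap[0,\beta^{-k}].$$
So $\dim_H(E^+\cap[0,\delta])\ge\lim_k\eta(\beta^{-k})=1$. The other assertions of A are in Lemma 1 and Proposition 6. ∎

## 6. Varying the base: proofs of C and B

Write $u_n(\beta)$ to show the dependence on the base. The *digits of the base* $\beta$ are the integers
$$\alpha_n(\beta)=\beta u_{n-1}(\beta)-u_n(\beta)\in[0,\beta).$$
They satisfy an analogue of (2). If $\beta<\gamma$ share their first $n-1$ digits, then
$$\gamma-\beta<\beta^{1-n}\ \text{ if }\alpha_n(\beta)=\alpha_n(\gamma),\qquad \gamma-\beta\ge(\beta-1)\beta^{-n}u_n(\gamma)\ \text{ otherwise.}\tag{4}$$

To see this, put $\Delta_j=\gamma u_{j-1}(\gamma)-\beta u_{j-1}(\beta)$. Then $\Delta_1=\gamma-\beta$, and $\Delta_{j+1}=\beta\Delta_j+(\gamma-\beta)u_j(\gamma)$ for $j<n$. Therefore
$$\beta^{n-1}\le\frac{\Delta_n}{\gamma-\beta}\le\frac{\beta^n}{\beta-1}.$$
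Also $\Delta_n=\alpha_n(\gamma)-\alpha_n(\beta)+u_n(\gamma)-u_n(\beta)$. This positive number is less than $1$ if the $n$th digits agree, and is at least $u_n(\gamma)$ if they do not. This proves (4).

*Proof of C.* By Proposition 6, it suffices to fix $1<\beta_0<\beta_1$ and show that the set $P$ of bases in $[\beta_0,\beta_1]$ satisfying $(*)$ has dimension $0$. We use the familiar lift of a circle map with a flat spot (compare [V]):
$$F_\beta(k+x)=k+\max(\beta x,\beta-1)\qquad(k\in\mathbb Z,\ 0<x\le1).$$
It is non-decreasing both in its argument and in $\beta$. So $F_\beta^j(1)$ is non-decreasing in $\beta$.

Put $A_j=\alpha_1+\dots+\alpha_j$. For $\beta\in P$, condition $(*)$ says that $\beta u_j>\beta-1$ for all $j$. By induction,
$$F_\beta^j(1)=A_j(\beta)+u_j(\beta).$$
Hence each $A_j=\lceil F_\beta^j(1)\rceil-1$ is non-decreasing on $P$.

It follows that, on $P$, the single integer $A_1+\dots+A_n\in[0,\beta_1n^2]$ determines all of $A_1,\dots,A_n$. It therefore determines the first $n$ digits. By (4), $P$ is covered by at most $\beta_1n^2+1$ sets of diameter at most $\beta_0^{1-n}$. So $\dim_HP=0$. ∎

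The last ingredient is Schmeling's theorem [S], which also follows quickly from (4).

**Lemma 9.** *The set $Q=\{\beta>1:\inf_nu_n(\beta)>0\}$ is null, and $\dim_H(Q\cap(1,2))=1$.*

*Proof.* *Measure.* It suffices to treat $Q_\delta=\{\beta:u_n(\beta)\ge\delta\ \forall n\}$ for $\delta>0$, and we argue as in Lemma 1. Let $\beta\in Q_\delta$, and let $y_n$ be the supremum of the bases in $Q_\delta$ that share their first $n$ digits with $\beta$. By (4), we have $\beta\le y_n\le\beta+\beta^{1-n}$, and the interval
$$\big(y_n,\ y_n+\delta(y_n-1)y_n^{-n}\big)$$
misses $Q_\delta$. Since $(y_n/\beta)^n\to1$, the base $\beta$ is not a density point of $Q_\delta$.

*Dimension.* Fix $N\ge3$. For arbitrary words $w_1,w_2,\ldots\in\{0,1\}^{N-2}$, form the sequence
$$a_1a_2\ldots=1^N\,(0w_11)\,(0w_21)\ldots$$
Define $\beta\in(\frac32,2)$ by $\sum_{i\ge1} a_i\beta^{-i}=1$, and put $v_n=\sum_{i\ge1}a_{n+i}\beta^{-i}$. Runs of zeros have length less than $N$, so $v_n\ge2^{-N}$.

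We check that $v_n\le1$, which is an instance of Parry's criterion [P]. Let $V=\sup_n v_n\ge v_0=1$. For $n\ge1$, the tail $a_{n+1}a_{n+2}\ldots$ begins with $1^k0$ for some $0\le k<N$. So
$$v_n\le(\beta^{-1}+\dots+\beta^{-k-1})+\beta^{-k-1}(V-1)\le1+(V-1)/\beta .$$
This forces $V=1$. Since $v_n=\beta v_{n-1}-a_n$, we conclude that $v_n=u_n(\beta)$ and $a_n=\alpha_n(\beta)$. In particular $\beta\in Q$.

Map this $\beta$ to the binary number $0.w_1w_2\ldots$. Suppose two choices of words first differ in $w_k$. By (4), their bases are at least $2^{-(k+2)N-1}$ apart. Their images are at most $2^{-(k-1)(N-2)}$ apart. So a subset of $Q\cap(1,2)$ is mapped onto $[0,1]$ by a Hölder map of exponent $1-2/N$. Hence $\dim_H(Q\cap(1,2))\ge1-2/N$ for every $N\ge3$. ∎

*Proof of B.* By A, the sets $E^+\cap[0,\delta]$ and $E\cap[0,\delta]$ are uncountable, so each contains infinitely many of its accumulation points. The remaining assertions follow from Proposition 5 and Lemma 9. ∎
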